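\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sg}{\mathbb{S}_m}
\newcommand{\lb}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A.C. Spectrum on the Bethe Strip: an Elementary Proof]{An Elementary Proof of Absolutely Continuous Spectrum for Random Schr\"odinger Operators on the Bethe Strip}
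\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_\lb=\frac12\Delta\otimes1+1\otimes A+\lb\mathcal V$ be a random Schr\"odinger operator on a Bethe strip of connectivity $K\ge2$ and width $m$. Klein and Sadel proved by supersymmetric methods that, at small disorder, its spectrum is almost surely purely absolutely continuous on any compact interval inside the intersection of the $m$ open free bands. We give a short proof, which consists of one variance inequality for a random positive symplectic matrix and one commutator estimate. The single site distribution is only required to have a finite fourth moment, and the bound on the disorder is explicit and independent of $m$. A second elementary estimate recovers the continuous differentiability of the integrated density of states.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the Bethe lattice of connectivity $K$, the infinite tree in which every vertex has $K+1$ neighbors. Attaching $m$ sites to each vertex gives the Bethe strip $\B\times\{1,\dots,m\}$, whose $\ell^2$ space we write as $\ell^2(\B,\CC^m)$. The operators studied here are
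\begin{equation}\label{H}
(H_\lb u)(x)=\tfrac12\sum_{y\sim x}u(y)+Au(x)+\lb V(x)u(x),\qquad x\in\B .
\end{equation}
The matrix $A$ is real, symmetric and fixed, the $V(x)$ are independent real symmetric $m\times m$ matrices with a common distribution $\mu$, and $\lb\in\RR$ is the disorder. The first term is $\frac12\Delta u$, where the adjacency operator $\Delta$ of $\B$ has spectrum $[-2\sqrt K,2\sqrt K]$. As a bounded perturbation of a block diagonal operator, $H_\lb$ is self-adjoint, and the finitely supported functions form a core. Examples include the Anderson model on the product of $\B$ with a finite graph and, for $A=0$, the Wegner $m$-orbital model on $\B$.

For $m=1$, purely absolutely continuous spectrum at small disorder was established by Klein \cite{K}. Aizenman, Sims and Warzel \cite{ASW} obtained stability of the absolutely continuous component from the principle that averaging over independent branches suppresses fluctuations. Froese, Hasler and Spitzer \cite{FHS} introduced a method based on hyperbolic geometry, which was developed further in \cite{KLW,AB,DS}. The shortest proof for $m=1$ that we know is due to Jak\v si\'c and Last \cite{JL}, who simplify an argument of Drogin and Smart \cite[Section~4]{DS}. They bound the variance of a hyperbolic semimetric, deduce from strict convexity that the Green's function concentrates, and locate the point of concentration by the fixed point equation. Purity is then derived, for absolutely continuous $\mu$, from a zero--one law and a structure theorem for Anderson type Hamiltonians.

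The strip has been harder. Froese, Halasan and Hasler \cite{FHH} carried the geometric method over to $K=m=2$. They measure a convex matrix valued weight on the Siegel upper half space in a Schatten norm, and their study of the equality cases at the boundary splits into $21$ cases. General $K$ and $m$ were treated by Klein and Sadel \cite{KS}, using a supersymmetric formalism, the spectral analysis of a linearized fixed point equation, and the Implicit Function Theorem in Banach spaces. See \cite{Sa,Sh} for later work on tree-strips.

In this article we give a direct proof of the theorem of \cite{KS}. From \cite{FHH} we take the Siegel upper half space, the placement of the free fixed point at $i$, and the use of a convex matrix weight. From \cite{DS,JL} we take the idea of a variance estimate. The new step is to apply that estimate to a whole matrix, the positive symplectic matrix $S$ associated with the Green's function, in the Hilbert--Schmidt norm. A single inequality then shows both that $S$ is close to its mean and that the mean almost commutes with the free transfer matrix. Together these force $S$ to be close to the identity. No analysis of equality cases or of the boundary is needed, and there is no compactness argument or fixed point theorem.

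We write $|B|$ for the operator norm of a matrix and $\|B\|$ for its Hilbert--Schmidt norm. For a random matrix or number we put $\nn{B}=(\E\|B\|^2)^{1/2}$.

\begin{assumptions}
The following hold throughout.
\begin{enumerate}
\item[(I)] $K\ge2$.
\item[(II)] $\nu:=(\E|V(x)|^4)^{1/4}<\infty$.
\item[(III)] The eigenvalues $a_1\le\dots\le a_m$ of $A$ are such that the interval
\[
I_{A,K}=(-\sqrt K+a_m,\sqrt K+a_1)
\]
is not empty.
\end{enumerate}
\end{assumptions}

These are the assumptions of \cite{KS}, except that all moments of $\mu$ are taken to be finite there. For $E\in I_{A,K}$ let
\begin{equation}
\rho(E)=\min_{1\le k\le m}\sqrt{1-(E-a_k)^2/K}\;\in(0,1].
\end{equation}

\begin{theorem}\label{main}
Let $I\subset I_{A,K}$ be a compact interval, and let $\lb$ be so small that
\begin{equation}\label{small}
2000\,|\lb|\,\nu<\sqrt K\,\min_{E\in I}\rho(E)^3 .
\end{equation}
Then, with probability one, $H_\lb$ has purely absolutely continuous spectrum in $I$:
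\[
I\subset\sigma_{ac}(H_\lb),\qquad \sigma_{pp}(H_\lb)\cap I=\sigma_{sc}(H_\lb)\cap I=\emptyset .
\]
\end{theorem}

This is the main theorem of \cite{KS}, with an explicit bound on the disorder. Since $m$ does not appear in \eqref{small}, we have the following special case.

\begin{cor}
Let $A=0$ and $\nu\le1$. For every number $m$ of orbitals, $H_\lb$ almost surely has purely absolutely continuous spectrum in the set of $E\in(-\sqrt K,\sqrt K)$ with $2000|\lb|<\sqrt K(1-E^2/K)^{3/2}$.
\end{cor}

For $z=E+i\eta$ with $\eta>0$, let $G_\lb(x,x;z)$ be the $m\times m$ diagonal block of $(H_\lb-z)^{-1}$ at $x$. Its distribution does not depend on $x$. The integrated density of states $N_\lb$ is the distribution function of the measure with Stieltjes transform $\frac1m\E\Tr G_\lb(x,x;z)$. The second theorem of \cite{KS} concerns these quantities, and we recover it in a slightly stronger form.

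\begin{theorem}\label{green}
Let $I\subset I_{A,K}$ be a compact interval. There is $\lb(I)>0$ for which the following hold, with $G=G_\lb(x,x;E+i\eta)$.
\begin{enumerate}
\item[(i)] As a function of $(\lb,E,\eta)$ with values in the square integrable random matrices, $G$ extends continuously to $(-\lb(I),\lb(I))\times I\times[0,\infty)$. Hence so do $\E G$ and $\E (G^*G)$.
\item[(ii)] If $|\lb|<\lb(I)$, then $N_\lb$ is differentiable in the interior of $I$, and its derivative $N_\lb'(E)=\frac1{\pi m}\lim_{\eta\downarrow0}\im\E\Tr G$ is Lipschitz continuous.
\item[(iii)] $\E\Tr (G^*G)$ is bounded on $(-\lb(I),\lb(I))\times I\times(0,\infty)$.
\end{enumerate}
\end{theorem}

An orthogonal change of basis in $\CC^m$ preserves the assumptions and the value of $\nu$, so we may suppose that $A=\diag(a_1,\dots,a_m)$.

The article has four further sections. Section~\ref{sec-sympl} contains the linear algebra. In Section~\ref{sec-sq} we prove the variance inequality and bound the averaged squared Green's function. Section~\ref{sec-der} bounds the derivative of the Green's function; it is not used for Theorem~\ref{main}. Both theorems are deduced in Section~\ref{sec-proofs}.

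\section{The symplectic formalism}\label{sec-sympl}

The Siegel upper half space $\Sg$ is the convex set of matrices $Z=X+iY$, where $X$ and $Y$ are real symmetric $m\times m$ matrices and $Y>0$. Following Siegel \cite{Si}, we associate with $Z\in\Sg$ the real positive definite matrix
\begin{equation}\label{S}
S(Z)=\begin{pmatrix}Y+XY^{-1}X&XY^{-1}\\ Y^{-1}X&Y^{-1}\end{pmatrix}.
\end{equation}
Its quadratic form at $\xi=(p,q)\in\RR^m\times\RR^m$ is
\begin{equation}\label{form}
\xi^tS(Z)\xi=(Xp+q)^tY^{-1}(Xp+q)+p^tYp=(Zp+q)^*Y^{-1}(Zp+q).
\end{equation}

Fix $E\in I_{A,K}$ and write $\rho=\rho(E)$. Define angles $\theta_k\in(0,\pi)$ by $a_k-E=\sqrt K\cos\theta_k$, so that $\rho=\min_k\sin\theta_k$. Let $\Theta=\diag(\theta_1,\dots,\theta_m)$, $c=\cos\Theta$ and $s=\sin\Theta$, and introduce the orthogonal $2m\times2m$ matrices
\[
O=\begin{pmatrix}c&s\\-s&c\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
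\]
The matrix $O$ will be the free transfer matrix. The facts in the next lemma are classical or immediate, and we include their proofs.

\begin{lemma}\label{lem-S}
Let $Z=X+iY\in\Sg$, $S=S(Z)$ and $w=|S|$.
\begin{enumerate}
\item[(i)] We have $w^{-1}\le Y\le w$, $\Tr S\ge2m$, and $\|S-1\|\le\|[J,S]\|$.
\item[(ii)] The map $Z\mapsto S(Z)$ is convex in the sense of quadratic forms.
\item[(iii)] If $B$ and $P$ are real symmetric and $P\ge0$, then
\[
S(Z+B+iP)\le TST^t+P\oplus0,\qquad\text{where}\quad T=\begin{pmatrix}1&B\\0&1\end{pmatrix}.
\]
\item[(iv)] Let $U\in\Sg$ and $F=c-Us$. If $FZ=Uc+s$, then
\[
FYF^*=\im U\qquad\text{and}\qquad S(Z)=O\,S(U)\,O^t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The diagonal blocks of \eqref{S} give $Y\le w$ and $Y^{-1}\le w$. Block multiplication shows that $S^{-1}=J^tSJ$. Hence $2\Tr S=\Tr(S+S^{-1})\ge4m$. Since $|t-1|\le|t-t^{-1}|$ for $t>0$, we also get $\|S-1\|\le\|S-S^{-1}\|=\|JS-SJ\|$.

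(ii) The form \eqref{form} equals $\max_{u\in\CC^m}\{2\re u^*(Zp+q)-u^*Yu\}$, a maximum of real affine functions of $Z$.

(iii) Use the first expression in \eqref{form}, together with $(Y+P)^{-1}\le Y^{-1}$ and $T^t\xi=(p,Bp+q)$.

(iv) Since $c$ and $s$ commute and $c^2+s^2=1$,
\[
F(Z-Z^*)F^*=(Uc+s)(c-sU^*)-(c-Us)(cU^*+s)=U-U^*.
\]
This is the first claim. It shows that $F$ is invertible and that $Y^{-1}=F^*(\im U)^{-1}F$. Moreover $F(Zp+q)=Up'+q'$, where $(p',q')=(cp-sq,\,sp+cq)=O^t\xi$. Now use the second expression in \eqref{form}.
\end{proof}

The next lemma says that a matrix which almost commutes with $O$ almost commutes with $J$.

\begin{lemma}\label{lem-comm}
Every $2m\times2m$ matrix $M$ satisfies $\rho\,\|[J,M]\|\le\|[O,M]\|$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the standard basis of $\CC^m$. In the orthonormal basis $(e_k,\pm ie_k)/\sqrt2$, both $J$ and $O$ are diagonal, with eigenvalues $\pm i$ and $e^{\pm i\theta_k}$ respectively. Each commutator multiplies the entries of $M$ by differences of eigenvalues. For $J$ the difference has modulus $0$ or $2$. In the second case the difference for $O$ has modulus
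\begin{equation}\label{gap}
|e^{i\theta_k}-e^{-i\theta_\ell}|\ge\sin\theta_k+\sin\theta_\ell\ge2\rho
\end{equation}
for some $k,\ell$.
\end{proof}

\section{The averaged squared matrix Green's function}\label{sec-sq}

Let $z=E+i\eta$ with $E\in I_{A,K}$ and $\eta>0$, and let $G=G_\lb(x,x;z)$. Deleting $x$ from $\B$ leaves $K+1$ rooted trees in which every vertex has $K$ children. Restrict $H_\lb$ to such a tree, and let $\Gamma$ be the diagonal block of the resolvent at the root. The restricted operator is real and self-adjoint, so $\Gamma\in\Sg$ and $|\Gamma|\le\eta^{-1}$. The Schur complement formula gives
\begin{equation}\label{schur}
\Gamma^{-1}=A+\lb V-z-\tfrac14\sum_{j=1}^K\Gamma_j,\qquad
G^{-1}=A+\lb V-z-\tfrac14\sum_{j=1}^{K+1}\Gamma_j .
\end{equation}
In each identity $V$ is the potential at the vertex in question, the $\Gamma_j$ are distributed like $\Gamma$, and $V,\Gamma_1,\Gamma_2,\dots$ are independent.

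Define $Z=X+iY\in\Sg$ by
\begin{equation}\label{Z}
\Gamma=\tfrac2{\sqrt K}\bigl(c+s^{1/2}Zs^{1/2}\bigr),
\end{equation}
and put $S=S(Z)$ and $w=|S|$. A subscript $j$ marks the same objects built from $\Gamma_j$. Brackets denote the average over the $K$ children, as in $\av Z=\frac1K\sum_{j=1}^KZ_j$ and $\av S=\frac1K\sum_{j=1}^KS_j$. Let
\begin{equation}\label{U}
U=\av Z+B+iP,\qquad B=-\tfrac{2\lb}{\sqrt K}\,s^{-1/2}Vs^{-1/2},\qquad P=\tfrac{2\eta}{\sqrt K}\,s^{-1}.
\end{equation}
Since $A-E=\sqrt K\,c$, the first identity in \eqref{schur} reads
\[
(c+s^{1/2}Zs^{1/2})^{-1}=c-s^{1/2}Us^{1/2}.
\]
Conjugating by $s^{1/2}$ and setting $F=c-Us$, we find
\begin{equation}\label{rec}
F(c+Zs)=1,\qquad\text{equivalently}\qquad FZ=Uc+s .
\end{equation}
Parts (iv), (iii) and (ii) of Lemma~\ref{lem-S}, in this order, now give
\begin{equation}\label{Srec}
0\le S\le\widetilde S:=O\bigl(T\av ST^t+P\oplus0\bigr)O^t .
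\end{equation}

The size of the perturbation is measured by
\[
\beta=2|B|+|B|^2+|P|\qquad\text{and}\qquad\ve=\frac{6\,(|\lb|\nu+\eta)}{\sqrt K\,\rho}.
\]
The random variable $\beta$ depends only on $V$. Since $(\E|B|^4)^{1/4}+|P|\le\ve/3$, we have $\nn\beta\le\ve$ whenever $\ve\le1$.

\begin{prop}\label{prop-var}
If $\ve\le\rho^2/256$, then
\[
\nn{S-1}\le16\sqrt{2m\ve}/\rho\qquad\text{and}\qquad\E|G|^2\le32\,mK/\rho^2 .
\]
\end{prop}

\begin{proof}
First, $n:=\nn S$ is finite. Indeed, $\av Z+iP$ lies in a nonrandom compact subset of $\Sg$, depending on $z$. So parts (iii) and (iv) of Lemma~\ref{lem-S} give $|S|\le C_z(1+|B|)^2$, which is square integrable.

Let $M=\E S$ and $v=\nn{S-M}$. The $S_j$ are independent copies of $S$ and $K\ge2$, so
\begin{equation}\label{avg}
\nn{\av S}^2=\|M\|^2+v^2/K\le n^2-v^2/2 .
\end{equation}
From $\Tr\av S\ge2m$ we get $\|\av S\|\ge\sqrt{2m}$, and hence $\|P\oplus0\|\le|P|\,\|\av S\|$. Therefore $\|\widetilde S-O\av SO^t\|\le\beta\|\av S\|$. As $\beta$ is independent of $\av S$,
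\begin{equation}\label{pert}
\nn{\widetilde S-O\av SO^t}\le\ve\,\nn{\av S}.
\end{equation}
By \eqref{Srec} we have $\Tr\bigl(S(\widetilde S-S)\bigr)\ge0$, that is, $\|\widetilde S-S\|^2\le\|\widetilde S\|^2-\|S\|^2$. Taking expectations and using \eqref{pert} and \eqref{avg}, we obtain the variance inequality
\begin{equation}\label{key}
\nn{\widetilde S-S}^2\le(1+\ve)^2\nn{\av S}^2-n^2\le3\ve n^2-v^2/2 .
\end{equation}
It shows that $v\le\sqrt{6\ve}\,n$. Together with \eqref{pert} it also shows that
\[
\|[O,M]\|=\bigl\|\E\bigl(O\av SO^t-S\bigr)\bigr\|\le(\ve+\sqrt{3\ve})\,n\le3\sqrt\ve\,n .
\]
By Lemma~\ref{lem-S}(i) and Lemma~\ref{lem-comm},
\[
\nn{S-1}\le\nn{[J,S]}\le\|[J,M]\|+2v\le\frac{8\sqrt\ve}{\rho}\,n\le\frac{8\sqrt\ve}{\rho}\bigl(\sqrt{2m}+\nn{S-1}\bigr).
\]
Since $8\sqrt\ve/\rho\le\frac12$, the first claim follows. In particular $\E w^2\le n^2\le8m$.

The second identity in \eqref{schur} and Lemma~\ref{lem-S}(i) give, for every $j$,
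\[
-\im G^{-1}\ge\tfrac14\im\Gamma_j=\frac{s^{1/2}Y_js^{1/2}}{2\sqrt K}\ge\frac{\rho}{2\sqrt K\,w_j}.
\]
Thus
\begin{equation}\label{Gw}
|G|\le2\sqrt K\,w_j/\rho,\qquad j=1,\dots,K+1,
\end{equation}
and the second claim follows.
\end{proof}

\begin{remark}
The hypothesis $K\ge2$ enters through \eqref{avg}; for $K=1$ the variance drops out of \eqref{key}. The gap \eqref{gap} corresponds to the condition, central in \cite{KS}, that $K^{-1}$ is not an eigenvalue of the linearized operator considered there.
\end{remark}

\section{The derivative of the matrix Green's function}\label{sec-der}

This section is needed only for Theorem~\ref{green}. Fix a compact interval $I\subset I_{A,K}$. We write $C$ for constants depending only on $I$, $A$, $K$ and $m$, and a prime for the derivative with respect to $\eta$.

\begin{prop}\label{prop-der}
There is $\ve_0>0$ such that $\nn{G'}\le C$ whenever $E\in I$ and $\ve\le\ve_0$.
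\end{prop}

\begin{proof}
Take $\ve_0\le\min_I\rho^2/256$, so that Proposition~\ref{prop-var} applies. By \eqref{S} and Lemma~\ref{lem-S}(i), we have $|Y-1|\le w-1$ and
\[
X^2\le wXY^{-1}X\le w(w-Y)\le w^2-1 .
\]
Hence $|Z-i|\le2\sqrt{w^2-1}$, and Proposition~\ref{prop-var} yields
\begin{equation}\label{close}
\nn{w-1}\le C\ve^{1/2},\qquad\nn{Z-i}+\nn{U-i}\le C\ve^{1/4}.
\end{equation}

Let $D=Z'$. Differentiating \eqref{rec} gives
\begin{equation}\label{Drec}
FD=U'(c+sZ)=U'(F^{-1})^t,\qquad U'=\av D+\tfrac{2i}{\sqrt K}s^{-1}.
\end{equation}
For a positive matrix $\Lambda$ put $\|D\|_\Lambda=\|\Lambda^{-1/2}D\Lambda^{-1/2}\|$. Note that
\begin{equation}\label{mono}
\Lambda_1\le t\Lambda_2\quad\text{implies}\quad\|D\|_{\Lambda_2}\le t\|D\|_{\Lambda_1}.
\end{equation}
By Lemma~\ref{lem-S}(iv), the matrix $Y^{-1/2}F^{-1}(\im U)^{1/2}$ is unitary. So \eqref{Drec} gives
\begin{equation}\label{inv}
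\|D\|_Y=\|U'\|_{\im U}\le\|U'\|_{\av Y}.
\end{equation}
We shall bound $h=\nn f$, where $f=w\|D\|_Y$. This number is finite, because $\im U\ge P$ and $|\Gamma_j'|\le\eta^{-2}$. Since $w^{-1}\le Y\le w$,
\begin{equation}\label{fD}
\|D\|\le f\le w^2\|D\| .
\end{equation}

\emph{Step 1: comparison of $f$ with $\av f$.}
Let $R_j=1+\sum_{l\ne j}(w_l-w_l^{-1})$, with $l$ ranging over the children. This variable is independent of $f_j$, and $\nn{R_j-1}\le C\ve^{1/2}$. For $l\ne j$ we have $w_jY_l\ge w_jw_l^{-1}\ge w_l^{-1}Y_j$. Using also $w_j\ge1$, we get
\[
Kw_j\av Y\ge\Bigl(w_j+\sum_{l\ne j}w_l^{-1}\Bigr)Y_j,\qquad
K\av w\le R_j\Bigl(w_j+\sum_{l\ne j}w_l^{-1}\Bigr).
\]
Thus $\av wY_j\le R_jw_j\av Y$, and \eqref{mono} gives $\av w\|D_j\|_{\av Y}\le R_jf_j$. Furthermore,
\[
\av w\,\|s^{-1}\|_{\av Y}\le C\av w\min_jw_j\le C\prod_{j=1}^Kw_j ,
\]
and $w\le(1+\beta)\av w$ by \eqref{Srec}. Combining these bounds with \eqref{Drec} and \eqref{inv},
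\[
f\le(1+\beta)\Bigl(\av f+\frac1K\sum_{j=1}^K(R_j-1)f_j+C\prod_{j=1}^Kw_j\Bigr).
\]
By independence, and since $\nn{\av f}\le h$, it follows that
\begin{equation}\label{step1}
h\le\nn{\av f}+C(\ve^{1/2}h+1).
\end{equation}

\emph{Step 2: the mean of $f$.}
Let $r=\ve^{1/4}h+1$. Substituting $F=e^{-i\Theta}-(U-i)s$ and $c+sZ=e^{i\Theta}+s(Z-i)$ in \eqref{Drec}, we get
\[
e^{-i\Theta}D-\av De^{i\Theta}=(U-i)sD+\av Ds(Z-i)+\tfrac{2i}{\sqrt K}s^{-1}(c+sZ).
\]
By \eqref{close}, \eqref{fD} and the Cauchy--Schwarz inequality,
\begin{equation}\label{lin}
\E\bigl\|e^{-i\Theta}D-\av De^{i\Theta}\bigr\|\le Cr .
\end{equation}
Since $\E\av D=\E D$, this and \eqref{gap} imply $\|\E D\|\le Cr$. Applying \eqref{lin} again, together with $\nn{\av D-\E D}\le K^{-1/2}h$, we find
\[
\E\|D\|\le\E\|\av D\|+Cr\le K^{-1/2}h+Cr .
\]
By \eqref{fD} we have $f-\|D\|\le(1-w^{-2})f\le2(w-1)f$. So \eqref{close} gives
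\begin{equation}\label{step2}
\E f\le K^{-1/2}h+Cr .
\end{equation}

\emph{Step 3: conclusion.}
We have $\nn{\av f}^2=\frac1Kh^2+(1-\frac1K)(\E f)^2$ and $\frac1K+(1-\frac1K)\frac1K\le\frac34$. Hence \eqref{step2} gives $\nn{\av f}\le\frac{\sqrt3}2h+Cr$, and \eqref{step1} becomes
\[
h\le\bigl(\tfrac{\sqrt3}2+C\ve^{1/4}\bigr)h+C .
\]
If $\ve_0$ is small enough, then $h\le C$, and so $\nn{\Gamma'}\le C$.

Finally, \eqref{schur} gives $G'=G\bigl(i+\frac14\sum_{j=1}^{K+1}\Gamma_j'\bigr)G$. Since $K+1\ge3$, for each $j$ we can choose $k$ and $l$ so that $j,k,l$ are distinct. By \eqref{Gw}, $\|G\Gamma_j'G\|\le Cw_kw_l\|\Gamma_j'\|$ and $\|G^2\|\le Cw_1w_2$. In both bounds the factors are independent, so $\nn{G'}\le C$.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By continuity, \eqref{small} still holds on a compact interval $[a,b]\subset I_{A,K}$ with $I\subset(a,b)$. Since $6\cdot256<2000$, we have $\ve\le\rho^2/256$ for all $E\in[a,b]$ once $\eta$ is small. Proposition~\ref{prop-var}, Fubini's theorem and Fatou's lemma show that, almost surely,
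\[
\liminf_{n\to\infty}\int_a^b|G_\lb(x,x;E+i/n)|^2\,dE<\infty\qquad\text{for all }x\in\B .
\]
We now use the standard criterion of \cite[Theorem~4.1]{K}, whose proof is short. Let $\tau$ be the spectral measure of $H_\lb$ for the basis vector $\delta_x\otimes e_k$. For continuous $\varphi$ with compact support in $(a,b)$,
\[
\Bigl|\int\varphi\,d\tau\Bigr|=\lim_{n\to\infty}\frac1\pi\Bigl|\int_a^b\varphi(E)\im\,[G_\lb(x,x;E+i/n)]_{kk}\,dE\Bigr|\le C_x\|\varphi\|_{L^2(a,b)},
\]
where $C_x$ is random and finite. Thus $\tau$ has a square integrable density on $(a,b)$. As this holds for every basis vector, $H_\lb$ has no singular spectrum in $(a,b)$.

It remains to see that $I\subset\sigma(H_\lb)$. Choose $V_0\in\supp\mu$ with $|V_0|\le\nu$. By independence, there is almost surely for every $L$ a ball of radius $L$ in $\B$ on which $|V(x)-V_0|<1/L$. Finitely supported approximate eigenfunctions of $\frac12\Delta\otimes1+1\otimes(A+\lb V_0)$ can be moved into these balls by automorphisms of $\B$. Weyl's criterion then gives
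\[
[-\sqrt K,\sqrt K]+\sigma(A+\lb V_0)\subset\sigma(H_\lb).
\]
Let $E\in I$. Then $|E-a_1|\le\sqrt K(1-\rho^2/2)$. By \eqref{small}, the matrix $A+\lb V_0$ has an eigenvalue within $|\lb|\nu\le\sqrt K\rho^2/2$ of $a_1$. Hence $E\in\sigma(H_\lb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{green}]
Choose $\lb(I)>0$ and $\eta_0>0$ so that $\ve\le\ve_0$ for all $|\lb|<\lb(I)$, $E\in I$ and $\eta\le\eta_0$. Part (iii) follows from Proposition~\ref{prop-var} when $\eta\le\eta_0$, and from $|G|\le\eta^{-1}$ otherwise.

For each realization of the potential, $\lb\mapsto H_\lb$ is strongly continuous on a common core, and hence continuous in the strong resolvent sense \cite[Theorem~VIII.25]{RS}. By dominated convergence, $G$ is therefore continuous in the norm $\nn{\cdot}$ as a function of $(\lb,E,\eta)$ with $\eta>0$. Proposition~\ref{prop-der} gives
\[
\nn{G_\lb(x,x;E+i\eta)-G_\lb(x,x;E+i\tilde\eta)}\le C|\eta-\tilde\eta|,\qquad0<\eta,\tilde\eta\le\eta_0 .
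\]
So $G$ converges in this norm as $\eta\downarrow0$, uniformly in $(\lb,E)$. This proves (i).

Since $G$ is analytic in $z$, Proposition~\ref{prop-der} also bounds $\partial_EG=-iG'$. Thus the functions $E\mapsto\frac1{\pi m}\im\E\Tr G$ are Lipschitz on $I$, uniformly in $\eta\le\eta_0$. They converge uniformly as $\eta\downarrow0$, and (ii) follows from the Stieltjes inversion formula.
\end{proof}

\end{document}
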